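\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\QFT}{\mathbf{QFT}}
\newcommand{\QFTadd}{\mathbf{QFT}^{\mathrm{add}}}
\newcommand{\IQFT}{\mathbf{IQFT}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\BBB}{\mathfrak{B}}
\newcommand{\III}{\mathfrak{I}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\interior}{int}

\title{Additive quantum field theories on spacetimes with timelike boundary:
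a short proof of the characterization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a spacetime with timelike boundary. Benini, Dappiaggi and Schenkel
proved that the quantum field theories on $M$ which are generated by their interior
observables correspond, by an equivalence of categories, to pairs formed by a theory
on the interior and an ideal of its universal extension that vanishes on interior
regions. We give a short self-contained proof, which includes the existence of the
universal extension and its F-locality. The extension is defined by generators and
relations, with causality among the relations, and the equivalence follows from a
unique lifting property. No operads, Kan extensions or theorems of Lorentzian geometry
are needed. The argument also applies to nets of $C^\ast$-algebras.
\end{abstract}

\tableofcontents

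\section{\label{sec:intro}Introduction and summary}
In the algebraic approach \cite{HK}, a quantum field theory is specified by the
algebras of observables that it attaches to the regions of a spacetime. If the
spacetime has a timelike boundary, the dynamics in the interior no longer determines
these algebras. In concrete models the missing information is supplied by boundary
conditions, see e.g.\ \cite{DNP,CS}. Kay's F-locality principle \cite{Kay} suggests that
this information should be invisible in suitable interior regions, and Sommer
\cite{Sommer} related it to ideals in a global algebra of observables.

\medskip
Benini, Dappiaggi and Schenkel \cite{BDS} turned this picture into a
model-independent theorem. Restriction of theories from $M$ to its interior has a left
adjoint $\ext$, the universal extension, which leaves the algebras of interior regions
unchanged. A theory on $M$ is called additive if its observables are generated by
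interior ones. The main result of \cite{BDS} (Theorem 5.6, Corollary 5.7 and
Theorem 5.10 there) says that $(\AAA,\III)\mapsto\ext\AAA/\III$ is an equivalence
onto the category of additive theories. Here $\AAA$ is a theory on the interior and
$\III\subseteq\ext\AAA$ is an ideal that vanishes on interior regions.

\medskip
The proof in \cite{BDS} rests on the colored operads of Benini, Schenkel and Woike
\cite{BSW,BSWinv}. Operad theory provides the adjunction and the invertibility of its
unit. To get hold of the elements of $\ext\AAA$, the extension is then identified with an
ordinary left Kan extension. This step combines a criterion from \cite{BSW} with
Lorentzian geometry, in particular a quasi-limit argument for the openness of Cauchy
developments. Finally, the Kan extension is described by decorated trees, and the theorem
is verified in that model. The later accounts of such extensions in \cite{Yau,BrS,BS} are
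also operadic, and we know of no other proof of the characterization theorem.

\medskip
Two observations make this apparatus unnecessary. The first is that geometry is used
only to show that the Kan extension happens to satisfy the causality axiom, and the
theorem does not depend on this fact. If one defines $\ext\AAA$ by generators and
relations and \emph{imposes} causality, then its universal property, additivity and
F-locality can all be read off from the definition (Proposition \ref{propo:ext}).
The second is that morphisms out of $\ext\AAA$ see only the interior part of their
target. They therefore lift uniquely through any quotient by an ideal that vanishes on
the interior. This makes $(\AAA,\III)\mapsto\ext\AAA/\III$ fully faithful, and the
equivalence follows from the first isomorphism theorem for algebras
(Theorems \ref{theo:local} and \ref{theo:main}). We obtain the statements of \cite{BDS}
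in their full generality, without global hyperbolicity or isotony, and we use no
result from \cite{BDS,BSW,BSWinv}.

\medskip
The definitions and the theorem are those of \cite{BDS}, and the tools are familiar.
Presenting a global algebra by local generators and relations is Fredenhagen's
universal algebra construction \cite{Fre,FRS}, which Lang \cite{Lang} recognized as a Kan
extension. Enforcing causality by dividing out commutators appears as
$\perp$-abelianization in \cite{BSW}, and in concrete models such as \cite{BCRV}.
Our contribution is to show that these elementary devices, together with the lifting
argument, already give the whole theorem.

\medskip
Section \ref{sec:categories} contains the definitions. The proof occupies
Section \ref{sec:ext}, where the extension is constructed, and
Section \ref{sec:characterization}, where additive theories are characterized.
Section \ref{sec:Cstar} carries the argument over to $C^\ast$-algebras.
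Appendix \ref{app:adjoints} records our conventions for adjoint functors.


\section{\label{sec:categories}Regions and categories of quantum field theories}
Throughout, $M$ is a spacetime with timelike boundary, i.e.\ an oriented and
time-oriented Lorentzian manifold with boundary whose metric induces a Lorentzian metric
on $\partial M$. Write $J^\pm(U)$ for the causal future and past of $U\subseteq M$, and
$D(U)$ for its Cauchy development. As in \cite[Section 3]{BDS}, the time-slice axiom is
built in by considering only sets that equal their Cauchy development.

\begin{defi}
A \emph{region} is an open set $V\subseteq M$ with $J^+(V)\cap J^-(V)\subseteq V$ and
$D(V)=V$. It is \emph{interior} if $V\subseteq\interior M=M\setminus\partial M$.
Regions and interior regions, with inclusions as morphisms, form categories $\Reg$ and
$\Reg_{\mathrm{int}}$. We write $V_1\perp V_2$ if $V_1$ and $V_2$ are
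\emph{causally disjoint}, i.e.\ $(J^+(V_1)\cup J^-(V_1))\cap V_2=\emptyset$.
\end{defi}

In \cite{BDS} these categories are called $\Reg_M[\mathcal{C}_M^{-1}]$ and
$\Reg_{\interior M}[\mathcal{C}_{\interior M}^{-1}]$. We use the letter $V$ for
arbitrary regions and reserve $W$ for interior ones. The only property of $M$ that we
need is the evident implication
\begin{equation}\label{eqn:hereditary}
W_1\subseteq V_1,\quad W_2\subseteq V_2,\quad V_1\perp V_2
\qquad\Longrightarrow\qquad W_1\perp W_2\,.
\end{equation}

Let $\Alg$ be the category of associative unital $\ast$-algebras over $\mathbb{C}$,
including the zero algebra. For a functor $\BBB:\Reg\to\Alg$ and an inclusion
$V'\subseteq V$, we denote by $b^V\in\BBB(V)$ the image of $b\in\BBB(V')$. The same
notation is used for functors on $\Reg_{\mathrm{int}}$.

\begin{defi}
A \emph{theory on $M$} is a functor $\BBB:\Reg\to\Alg$ that is \emph{causal}: if
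$V_1,V_2\subseteq V$ and $V_1\perp V_2$, then $b_1^V$ commutes with $b_2^V$ for all
$b_1\in\BBB(V_1)$ and $b_2\in\BBB(V_2)$. Theories and natural transformations form the
category $\QFT(M)$. Using $\Reg_{\mathrm{int}}$ in place of $\Reg$ gives the category
$\QFT(\interior M)$, and restriction to interior regions is a functor
$\res:\QFT(M)\to\QFT(\interior M)$.
\end{defi}

\begin{defi}
A theory $\BBB\in\QFT(M)$ is \emph{additive at $V$} if $\BBB(V)$ is generated by the
elements $b^V$, where $W\subseteq V$ is interior and $b\in\BBB(W)$. It is
\emph{additive} (from the interior) if this holds at every region. The additive theories
form a full subcategory $\QFTadd(M)\subseteq\QFT(M)$.
\end{defi}

\begin{defi}
An \emph{ideal} $\III\subseteq\BBB$ is a family of two-sided $\ast$-ideals
$\III(V)\subseteq\BBB(V)$ such that $b^V\in\III(V)$ whenever $V'\subseteq V$ and
$b\in\III(V')$. It is \emph{trivial on the interior} if $\III(W)=0$ for every interior
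region $W$.
\end{defi}

The algebras $\BBB(V)/\III(V)$ form a functor $\BBB/\III$. A surjective algebra morphism
takes commuting elements to commuting elements and generators to generators, so
$\BBB/\III$ is a theory, and it is additive if $\BBB$ is. By naturality, the kernels of the
components of a morphism $f:\BBB\to\BBB'$ form an ideal $\ker f\subseteq\BBB$.


\section{\label{sec:ext}Universal extension by generators and relations}
Let $\AAA\in\QFT(\interior M)$. For each region $V$, define $\ext\AAA(V)$ as the unital
$\ast$-algebra with one generator $\gen{W,a}_V$ for every interior region $W\subseteq V$
and every $a\in\AAA(W)$, subject to the following relations:
\begin{itemize}
\item[(R1)] for each $W$, the map $a\mapsto\gen{W,a}_V$ is a unital $\ast$-homomorphism;
\item[(R2)] $\gen{W,a}_V=\gen{W',a^{W'}}_V$ whenever $W\subseteq W'\subseteq V$;
\item[(R3)] $\gen{W_1,a_1}_V$ commutes with $\gen{W_2,a_2}_V$ whenever $W_1\perp W_2$.
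\end{itemize}
Thus an $\Alg$-morphism out of $\ext\AAA(V)$ is the same as a family of elements of its
target that satisfies (R1)--(R3). If $V'\subseteq V$, each relation for $V'$ is also a
relation for $V$. The maps $\gen{W,a}_{V'}\mapsto\gen{W,a}_V$ therefore make $\ext\AAA$ a
functor $\Reg\to\Alg$. For interior $W$ we put
\begin{equation}\label{eqn:unit}
\eta_W:\AAA(W)\longrightarrow\ext\AAA(W)\,,\quad a\longmapsto\gen{W,a}_W\,,
\qquad\text{so that}\qquad \gen{W,a}_V=\eta_W(a)^V\,.
\end{equation}
These maps are $\Alg$-morphisms by (R1), and they are natural in $W$ by (R2).

\begin{propo}\label{propo:ext}
For every $\AAA\in\QFT(\interior M)$:
\begin{itemize}
\item[(a)] $\ext\AAA$ is an additive theory on $M$;
\item[(b)] $\eta:\AAA\to\res\ext\AAA$ is an isomorphism;
\item[(c)] for every $\BBB\in\QFT(M)$, the following map is a bijection:
\begin{equation}\label{eqn:adjunction}
\Hom(\ext\AAA,\BBB)\longrightarrow\Hom(\AAA,\res\BBB)\,,\qquad
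\kappa\longmapsto(\res\kappa)\circ\eta\,.
\end{equation}
\end{itemize}
\end{propo}
\begin{proof}
(a): Let $V_1,V_2\subseteq V$ with $V_1\perp V_2$. By \eqref{eqn:hereditary} and (R3), the
generators coming from $V_1$ commute in $\ext\AAA(V)$ with those coming from $V_2$. Both
sets are closed under $\ast$ by (R1), so the $\ast$-algebras they generate commute as
well. Hence $\ext\AAA$ is causal. It is additive by \eqref{eqn:unit}.

\smallskip
(b): Let $V$ be interior. By (R2) every generator $\gen{W,a}_V$ equals $\eta_V(a^V)$, so
$\eta_V$ is surjective. The elements $a^V\in\AAA(V)$ satisfy (R1)--(R3) because $\AAA$ is
a causal functor to $\Alg$. Hence $\gen{W,a}_V\mapsto a^V$ defines a left inverse of
$\eta_V$.

\smallskip
(c): Let $\varphi:\AAA\to\res\BBB$. By \eqref{eqn:unit} and naturality, a preimage
$\kappa$ of $\varphi$ must satisfy
\begin{equation}\label{eqn:extension}
\kappa_V\big(\gen{W,a}_V\big)=\varphi_W(a)^V\,,
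\end{equation}
so there is at most one. The elements on the right satisfy (R1) because
$a\mapsto\varphi_W(a)^V$ is an $\Alg$-morphism, (R2) because $\varphi$ is natural, and
(R3) because $\BBB$ is causal. Thus \eqref{eqn:extension} defines $\Alg$-morphisms
$\kappa_V$. They are natural, since $(\varphi_W(a)^{V'})^V=\varphi_W(a)^V$ for
$W\subseteq V'\subseteq V$. Taking $V=W$ gives $(\res\kappa)\circ\eta=\varphi$.
\end{proof}

For $\psi:\AAA\to\AAA'$, let $\ext\psi:\ext\AAA\to\ext\AAA'$ be the preimage of
$\eta\circ\psi$ under \eqref{eqn:adjunction}. It sends $\gen{W,a}_V$ to
$\gen{W,\psi_W(a)}_V$, so $\ext$ is a functor and $\eta$ is natural in $\AAA$.
Part (c) now says that $\ext$ is left adjoint to $\res$, with unit $\eta$. By
\eqref{eqn:extension}, the counit is
\begin{equation}\label{eqn:counit}
\epsilon_\BBB:\ext\res\BBB\longrightarrow\BBB\,,\qquad\gen{W,b}_V\longmapsto b^V\,.
\end{equation}

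\begin{rem}
The universal extension of \cite{BDS} is by definition a left adjoint of $\res$. It is
therefore isomorphic to ours, compatibly with units and counits (see
Appendix \ref{app:adjoints}). Such an isomorphism identifies ideals, quotients and kernels,
so the theorems below do not depend on the choice of model. Part (b) is the F-locality
property of \cite{BDS}: extending a theory does not alter its observables in interior
regions.
\end{rem}

\begin{rem}
Relations (R1) and (R2) alone present Fredenhagen's universal algebra, i.e.\ the left Kan
extension. Relation (R3) follows from them if $W_1$ and $W_2$ lie in a common interior
region inside $V$. The Lorentzian geometry behind \cite[Proposition 4.3]{BDS} serves to
show that $D(W_1\cup W_2)$ is such a region. The redundancy of (R3) is of independent
interest, but we neither use it nor reprove it.
\end{rem}


\section{\label{sec:characterization}Characterization of additive quantum field theories}
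For every $\BBB\in\QFT(M)$, the counit induces a morphism with injective components
\begin{equation}
\lambda_\BBB:\ext\res\BBB\big/\ker\epsilon_\BBB\longrightarrow\BBB\,.
\end{equation}

\begin{theo}\label{theo:local}
Let $\BBB\in\QFT(M)$ and let $V$ be a region. Then $(\lambda_\BBB)_V$ is an isomorphism if
and only if $\BBB$ is additive at $V$. In particular, $\lambda_\BBB$ is an isomorphism if
and only if $\BBB$ is additive.
\end{theo}
\begin{proof}
By \eqref{eqn:counit}, the image of the injective map $(\lambda_\BBB)_V$ is the subalgebra
of $\BBB(V)$ generated by the elements $b^V$ with $W\subseteq V$ interior and
$b\in\BBB(W)$.
\end{proof}

\begin{defi}
The objects of the category $\IQFT(M)$ are the pairs $(\AAA,\III)$, where
$\AAA\in\QFT(\interior M)$ and the ideal $\III\subseteq\ext\AAA$ is trivial on the
interior. A morphism $(\AAA,\III)\to(\AAA',\III')$ is a morphism of theories
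$\kappa:\ext\AAA\to\ext\AAA'$ with $\kappa(\III)\subseteq\III'$.
\end{defi}

Passing to quotients defines a functor
\begin{equation}
Q:\IQFT(M)\longrightarrow\QFTadd(M)\,,\qquad Q(\AAA,\III)=\ext\AAA/\III\,,
\end{equation}
whose values are additive by Proposition \ref{propo:ext}~(a). In the other direction we set
\begin{equation}
S:\QFTadd(M)\longrightarrow\IQFT(M)\,,\qquad
S\BBB=(\res\BBB,\ker\epsilon_\BBB)\,,\qquad Sf=\ext\res f\,.
\end{equation}
The ideal $\ker\epsilon_\BBB$ is trivial on the interior, because
$(\epsilon_\BBB)_W\circ\eta_W=\id$ and $\eta_W$ is surjective. For $f:\BBB\to\BBB'$ we
have $\epsilon_{\BBB'}\circ\ext\res f=f\circ\epsilon_\BBB$, as both sides send
$\gen{W,b}_V$ to $f_W(b)^V$. This shows that $Sf$ preserves the ideals, and also that
$\lambda:QS\to\id$ is natural.

\begin{theo}\label{theo:main}
The functors $Q$ and $S$ are quasi-inverse to each other. Hence there is an equivalence of
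categories $\QFTadd(M)\simeq\IQFT(M)$.
\end{theo}
\begin{proof}
We first show that $Q$ is fully faithful. Given $f:Q(\AAA,\III)\to Q(\AAA',\III')$,
consider the lifting problem
\begin{equation}
\vcenter{\xymatrix@C=4em{
\ext\AAA \ar[d]_-{\pi}\ar@{-->}[r]^-{\kappa} & \ext\AAA' \ar[d]^-{\pi'}\\
\ext\AAA/\III \ar[r]_-{f} & \ext\AAA'/\III'
}}
\end{equation}
in which $\pi$ and $\pi'$ are the projections. The bijections \eqref{eqn:adjunction} turn
composition with $\pi'$ into composition with $\res\pi'$, and $\res\pi'$ is an isomorphism
because $\III'$ is trivial on the interior. So there is exactly one $\kappa$ with
$\pi'\circ\kappa=f\circ\pi$. This equation says precisely that
$\kappa(\III)\subseteq\III'$ and $Q\kappa=f$.

\smallskip
By Theorem \ref{theo:local}, $\lambda:QS\to\id$ is a natural isomorphism. For
$X\in\IQFT(M)$, let $\theta_X:SQX\to X$ be the unique morphism with
$Q\theta_X=\lambda_{QX}$. Since $Q$ is fully faithful, $\theta$ inherits invertibility and
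naturality from $\lambda$. Thus $SQ\cong\id$ as well.
\end{proof}

\begin{rem}
Physically, $\AAA$ describes the interior and $\III$ collects the further relations, such
as those due to boundary conditions, that hold in regions meeting the boundary. The proof
shows that this separation does not depend on the geometry of the boundary. Since only
\eqref{eqn:hereditary} was used, $\Reg$ may be any partially ordered set,
$\Reg_{\mathrm{int}}$ any subset, and $\perp$ any relation that passes to smaller
elements. For instance, one may declare the regions avoiding a given defect to be the
interior ones.
\end{rem}


\section{\label{sec:Cstar}Example: Nets of \texorpdfstring{$C^\ast$}{C*}-algebras}
The operadic formalism does not directly cover $C^\ast$-algebras, as discussed in
\cite[Section 2.1]{BS}. The proof above needs only a completion. (For lattice systems, a
$C^\ast$-algebraic extension functor is obtained by completion in \cite{BCNS}.)

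\begin{propo}
Replace $\Alg$ by the category of unital $C^\ast$-algebras, require ideals to be closed,
and read ``generated'' as ``generated as a $C^\ast$-algebra''. Then the $\ast$-algebras
presented by {\upshape(R1)--(R3)} have enveloping $C^\ast$-algebras. Taking these as
$\ext\AAA(V)$, Proposition \ref{propo:ext} and Theorems \ref{theo:local} and
\ref{theo:main} remain true.
\end{propo}
\begin{proof}
Let $E$ be the $\ast$-algebra presented by (R1)--(R3) for a region $V$. For $x\in E$, let
$\|x\|$ be the supremum of $\|\rho(x)\|$ over all unital $\ast$-homomorphisms $\rho$ from
$E$ to $C^\ast$-algebras. Morphisms of $C^\ast$-algebras are contractive, so (R1) gives
$\|\gen{W,a}_V\|\leq\|a\|$. Hence $\|\cdot\|$ is a finite $C^\ast$-seminorm on $E$. Let
$\ext\AAA(V)$ be the Hausdorff completion. Morphisms from it to a $C^\ast$-algebra again
correspond to families satisfying (R1)--(R3). The previous proofs now apply with two
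additions. In Proposition \ref{propo:ext}~(a), commutativity passes to norm closures. In
Proposition \ref{propo:ext}~(b) and Theorem \ref{theo:local}, the image of a morphism is
the $C^\ast$-algebra generated by the images of the generators, because morphisms of
$C^\ast$-algebras have closed range.
\end{proof}


\appendix
\section{\label{app:adjoints}Conventions for adjoint functors}
A \emph{left adjoint} of a functor $G:\mathbf{D}\to\mathbf{C}$ is a functor
$F:\mathbf{C}\to\mathbf{D}$ with a natural transformation $\eta:\id\to GF$, the
\emph{unit}, such that $\kappa\mapsto G\kappa\circ\eta_c$ is a bijection
$\Hom(Fc,d)\to\Hom(c,Gd)$ for all objects $c$ and $d$. The \emph{counit}
$\epsilon_d:FGd\to d$ is the preimage of $\id_{Gd}$. This is equivalent to the definition
by triangle identities used in \cite{BDS}. If $F'$ is a second left adjoint, with unit
$\eta'$ and counit $\epsilon'$, the preimages $u_c:Fc\to F'c$ of the morphisms $\eta'_c$
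form a natural isomorphism with $Gu_c\circ\eta_c=\eta'_c$ and
$\epsilon'_d\circ u_{Gd}=\epsilon_d$. See \cite[Section IV.1]{MacLane} for both facts.


\end{document}
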